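\documentclass[a4paper, reqno]{amsart}

\usepackage{amsmath,amssymb,enumitem,hyperref}

\newcommand{\K}{\mathbf{k}}
\newcommand{\La}{\Lambda}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tN}{\widetilde{N}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\gldim}{gl.dim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
  {\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}
  {\end{genericthm*}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

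\title{$2$-representation infinite monomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there are $2$-representation infinite monomial algebras over every field, and that almost all quadratic monomial star algebras are of this kind. More generally, we show that every bound quiver algebra of global dimension at most two becomes $2$-representation infinite after adding sources, sinks and suitable zero relations between them. Hence the convex subalgebras of $2$-representation infinite algebras are exactly the algebras of global dimension at most two, and the same holds within the class of monomial algebras.
\end{abstract}

\maket\relax
\maketitle

\section*{Introduction}

In Iyama's higher-dimensional Auslander--Reiten theory \cite{IYA}, the part of the hereditary algebras is played by the \emph{$n$-hereditary algebras} of Herschend, Iyama and Oppermann \cite{HIO}. These have global dimension at most $n$ and, if connected, are of one of two kinds. For an \emph{$n$-representation finite} algebra, repeated application of the higher Auslander--Reiten translation $\tau_n^-$ takes each indecomposable projective module to an injective module. For an \emph{$n$-representation infinite} algebra this process never ends, and the derived version of $\tau_n^-$ produces modules at every step. The second property consists of infinitely many vanishing conditions, so it is hard to verify directly. The standard examples come from algebraic geometry, from Calabi--Yau algebras and from tensor products.

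For $n=1$ almost every acyclic quiver gives a representation infinite hereditary algebra. For $n\geq 2$ it is natural to begin with monomial algebras, and the problem of deciding which of them are $n$-hereditary was taken up by Sand{\o}y and Thibault \cite{ST}. They proved that the $n$-hereditary truncated path algebras are the Nakayama algebras found in \cite{VAS1}. They also proved that the quiver of a $2$-hereditary quadratic monomial algebra of global dimension two is a \emph{star}: it consists of a central vertex $0$, some arrows $a_i\colon i\to 0$ and some arrows $b_j\colon 0\to j$. The relations $a_ib_j=0$ are then recorded by a bipartite graph. Jacobsen, Sand{\o}y and Vaso \cite{JSV} used spectral graph theory to classify the $2$-representation finite star algebras whose graph is regular or edge-transitive.

All algebras in these classifications are $n$-representation finite. They leave open whether a monomial algebra can be $n$-representation infinite for some $n\geq 2$, and we know of no example in the literature. Our first result settles this question.

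\begin{namedthm*}{Theorem A}[Corollary \ref{cor:stars}]
Over every field there exists a $2$-representation infinite quadratic monomial algebra with $23$ vertices. Moreover, among the $2^{m^2}$ sets of quadratic monomial relations on the star with $m$ sources and $m$ sinks, the proportion which give a $2$-representation infinite algebra tends to $1$ as $m\to\infty$.
\end{namedthm*}

Thus being $2$-hereditary is the typical behaviour of a large star algebra. The method is not limited to stars. Given a bound quiver algebra $B$, we attach new sources and sinks to its vertices and declare a set $R$ of paths from the new sources to the new sinks to be zero. We call the result a \emph{framed algebra} and denote it by $\La(R)$. The star algebras are the framed algebras of $B=\K$. The following is our main result.

\begin{namedthm*}{Theorem B}[Theorem \ref{thrm:main}]
Let $B$ be a bound quiver algebra with $\gldim B\leq 2$. If $R$ is admissible, then $\La(R)$ is $2$-representation infinite.
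\end{namedthm*}

Admissibility is a finite combinatorial condition on $R$, given in Definition \ref{def:admissible}. We show that it holds for almost all $R$ once sufficiently many sources and sinks have been attached. This leads to a characterization of the convex parts of $2$-representation infinite algebras.

\begin{namedthm*}{Theorem C}[Theorem \ref{thrm:convex}]
A bound quiver algebra $B$ is a convex subalgebra of a $2$-representation infinite algebra $\La$ if and only if $\gldim B\leq 2$. If in addition $B$ is monomial, then $\La$ can be chosen to be monomial.
\end{namedthm*}

In particular, the restriction on the quiver found in \cite{ST} has no analogue beyond the quadratic case. It was asked in \cite{HIO} whether the quiver of an $n$-hereditary algebra is always acyclic, and Tomonaga \cite{TOM} gave a counterexample with $n=2$. Theorem C shows that every configuration of cycles which is possible in global dimension two occurs, and that there are monomial counterexamples. We also obtain a consequence for Calabi--Yau algebras.

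\begin{namedthm*}{Theorem D}[Theorem \ref{thrm:CY}]
Let $B$ be a bound quiver algebra over an algebraically closed field with $\gldim B\leq 2$. Then the $3$-preprojective algebra of $B$ is the quotient of a bimodule $3$-Calabi--Yau algebra by the ideal generated by an idempotent.
\end{namedthm*}

The strategy resembles that of Vaso's classification of the radical square zero algebras with an $n$-cluster tilting subcategory \cite{VAS2}. There, vanishing of extensions between injective and projective modules gives local conditions on the quiver. The $\tau_n^-$-orbits of the projective modules are followed through an explicit class of modules, and a given quiver is enlarged until the orbits behave as required. In \cite{VAS2} the orbits run through simple modules along \emph{flow paths}, whose lengths are adjusted so that each orbit stops at an injective module. Here the orbits run through certain configurations of subspaces, which we call \emph{transversal modules}, and we enlarge the quiver so that no orbit stops. The encoding of relations by a bipartite graph is taken from \cite{JSV}. Our condition (A1) says that certain families of sets are cover-free in the sense of \cite{KS,EFF}, and we produce such families by the usual probabilistic argument. We do not claim that admissibility is necessary, and we do not address the classification of the $2$-representation finite star algebras.

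In Section \ref{sec:preliminaries} we fix notation and introduce framed algebras. Section \ref{sec:necessary} derives two necessary conditions, which motivate the definition of admissibility. In Section \ref{sec:sufficient} we prove that $\tau_2^-$ preserves transversal modules. Section \ref{sec:main} contains the main result and its applications.

\section{Preliminaries and notation}\label{sec:preliminaries}

Throughout, $\K$ is a field and $D=\Hom_\K(-,\K)$. A \emph{bound quiver algebra} is an algebra $\K Q/\cI$, where $Q$ is a finite connected quiver with vertex set $Q_0$ and $\cI$ is an admissible ideal. It is \emph{monomial} if $\cI$ is generated by paths. Paths are composed from left to right, and modules are finite-dimensional right modules.

Let $\La$ be a bound quiver algebra. For a module $X$ and a vertex $v$ we write $X_v=Xe_v$, so that a path $p$ from $v$ to $v'$ acts as a linear map $X_v\to X_{v'}$, $x\mapsto xp$. We write $P(v)=e_v\La$, $I(v)=D(\La e_v)$ and $S(v)$ for the projective, injective and simple module at $v$. The action on $I(v)$ is given by $(\varphi\lambda)(x)=\varphi(\lambda x)$.

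Assume that $\gldim\La\leq 2$, and consider the autoequivalence $\nu_2^{-1}=\RHom_\La(D\La,-)[2]$ of the bounded derived category. Following \cite{HIO}, we call $\La$ \emph{$2$-representation infinite} if $\nu_2^{-r}(\La)$ is concentrated in degree $0$ for all $r\geq 0$. For a module $X$ we set $\tau_2^-(X)=\Ext^2_\La(D\La,X)$. Then
\[
\tau_2^-(X)_v=\Ext^2_\La(I(v),X),
\]
and a path $p$ from $v$ to $v'$ acts through the morphism $I(v')\to I(v)$ which is dual to right multiplication by $p$.

\begin{lemma}\label{lem:criterion}
Let $\gldim\La\leq 2$. Assume that a class $\mathcal{X}$ of modules contains the indecomposable projective modules, and that every $X\in\mathcal{X}$ satisfies
\[
\Hom_\La(D\La,X)=0,\qquad \Ext^1_\La(D\La,X)=0,\qquad \tau_2^-(X)\in\mathcal{X}.
\]
Then $\La$ is $2$-representation infinite.
\end{lemma}

\begin{proof}
For $X\in\mathcal{X}$ we have $\nu_2^{-1}(X)\cong\tau_2^-(X)\in\mathcal{X}$. By induction, $\nu_2^{-r}(P(v))$ is isomorphic to a module in $\mathcal{X}$ for all $v$ and all $r\geq 0$.
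\end{proof}

A set $C$ of vertices is \emph{convex} if every path with both endpoints in $C$ has all its vertices in $C$. Put $e=\sum_{v\in C}e_v$. Then $e\La e\cong\La/\La(1-e)\La$ is called a \emph{convex subalgebra} of $\La$. We recall a well-known fact.

\begin{lemma}\label{lem:convex}
Let $B$ be a convex subalgebra of $\La$. Then $\Ext^l_B(M,N)\cong\Ext^l_\La(M,N)$ for all $B$-modules $M,N$ and all $l\geq 0$. In particular $\gldim B\leq\gldim\La$.
\end{lemma}

\begin{proof}
The minimal projective resolution $P_\bullet$ of $M$ over $\La$ only involves modules $P(v)$ for which there is a path from $C$ to $v$. For such $v$ we have $P(v)e=e_vB$ if $v\in C$, and $P(v)e=0$ otherwise. Hence $P_\bullet e$ is a projective resolution of $M$ over $B$, and $\Hom_\La(P_\bullet,N)\cong\Hom_B(P_\bullet e,N)$.
\end{proof}

For the rest of the paper we fix a bound quiver algebra $B=\K Q/\cI$ and a set $\cB$ of paths which gives a basis of $B$ and contains the trivial paths. We denote by $\cB(u,w)$ the set of paths in $\cB$ from $u$ to $w$.

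\begin{definition}\label{def:framed}
For each $u\in Q_0$ choose finite sets $V_u^-$ and $V_u^+$ of new vertices. Add to $Q$ an arrow $a_i\colon i\to u$ for each $i\in V_u^-$ and an arrow $b_j\colon u\to j$ for each $j\in V_u^+$.
\begin{enumerate}[label=(\alph*)]
\item An \emph{entrance} of $w\in Q_0$ is a path $a_ip$ with $i\in V_u^-$ and $p\in\cB(u,w)$ for some $u$. An \emph{exit} of $u\in Q_0$ is a path $pb_j$ with $p\in\cB(u,w)$ and $j\in V_w^+$ for some $w$.
\item A \emph{frame} of $B$ is a choice of the sets $V_u^{\pm}$ together with a set $R$ of paths of the form $a_ipb_j$ with $p\in\cB$. The \emph{framed algebra} $\La(R)$ is the path algebra of the enlarged quiver modulo the ideal generated by $\cI$ and $R$.
\end{enumerate}
\end{definition}

We reserve the letters $u,w$ for vertices of $Q$, the letter $i$ for new sources and the letter $j$ for new sinks. No arrow can be composed with a path $a_ipb_j$ on either side. Hence $\La(R)$ has a basis consisting of the paths in $\cB$, the new trivial paths, all entrances, all exits, and the paths $a_ipb_j\notin R$ with $p\in\cB$. In particular, for $p\in\cB$ the equation $a_ipb_j=0$ holds in $\La(R)$ exactly when $a_ipb_j\in R$. The algebra $B$ is a convex subalgebra of $\La(R)$, and $\La(R)$ is monomial if $B$ is. Note also that $P(j)=S(j)$ and $I(i)=S(i)$.

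\begin{lemma}\label{lem:gldim}
Let $\La=\La(R)$ be a framed algebra.
\begin{enumerate}[label=(\alph*)]
\item For $i\in V_u^-$ there is a projective resolution
\[
0\longrightarrow\bigoplus_{a_ipb_j\in R}P(j)\longrightarrow P(u)\longrightarrow P(i)\longrightarrow I(i)\longrightarrow 0,
\]
whose maps are given by left multiplication by the exits $pb_j$ and by $a_i$.
\item If $\gldim B\leq 2$, then $\gldim\La\leq 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is read off from the basis of $\La$. For (b) it remains to consider the simple modules $S(u)$ with $u\in Q_0$. Put $e=\sum_{u\in Q_0}e_u$. As a left $B$-module, $e\La$ is the direct sum of $B$ and the modules $Bb_j\cong Be_w$ for $j\in V_w^+$, so it is projective. Hence $-\otimes_Be\La$ is exact and preserves projectives, and $S(u)\otimes_Be\La$ has projective dimension at most two. The claim follows from the exact sequence
\[
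0\longrightarrow\bigoplus_{j\in V_u^+}P(j)\longrightarrow S(u)\otimes_Be\La\longrightarrow S(u)\longrightarrow 0.\qedhere
\]
\end{proof}

\section{Necessary conditions}\label{sec:necessary}

A $2$-representation infinite algebra satisfies $\Ext^1_\La(D\La,\La)=0$. For a framed algebra this forces the relations to separate any two sources, and any two sinks, attached at the same vertex.

\begin{proposition}\label{prop:necessary}
Assume that $\La=\La(R)$ is $2$-representation infinite. Then $\gldim B\leq 2$, and for every $u\in Q_0$ the following hold.
\begin{enumerate}[label=(\alph*)]
\item For distinct $i,i'\in V_u^-$ there is an exit $f$ of $u$ with $a_if=0$ and $a_{i'}f\neq 0$.
\item For distinct $j,j'\in V_u^+$ there is an entrance $g$ of $u$ with $gb_j=0$ and $gb_{j'}\neq 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{lem:convex}. For (a), apply $\Hom_\La(-,P(i'))$ to the resolution in Lemma \ref{lem:gldim}(a). Since $P(i')_i=0$ and $\Ext^1_\La(I(i),P(i'))=0$, no nonzero element of $P(i')_u$ is annihilated by all exits $f$ with $a_if=0$. Applying this to $a_{i'}\in P(i')_u$ gives (a). The opposite algebra of $\La$ is a framed algebra of $B^{\mathrm{op}}$, and the condition $\Ext^1_\La(D\La,\La)=0$ is left-right symmetric. Hence (b) is dual to (a).
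\end{proof}

To control the whole $\tau_2^-$-orbit of $\La$, we strengthen these conditions from pairs to triples.

\begin{definition}\label{def:admissible}
A frame $R$ is \emph{admissible} if the following hold for every $u\in Q_0$.
\begin{enumerate}[label=(A\arabic*)]
\item If $f,f',f''$ are exits of $u$ with $f\notin\{f',f''\}$, then there is $i\in V_u^-$ with $a_if=0$, $a_if'\neq 0$ and $a_if''\neq 0$.
\item If $g,g',g''$ are entrances of $u$ with $g\notin\{g',g''\}$, then there is $j\in V_u^+$ with $gb_j\neq 0$, $g'b_j=0$ and $g''b_j=0$.
\item The set $V_u^+$ is nonempty. For each $j\in V_u^+$ there are at least four $i\in V_u^-$ with $a_ib_j=0$. For all exits $f',f''$ of $u$ there are at least two $i\in V_u^-$ with $a_if'\neq 0$ and $a_if''\neq 0$.
\end{enumerate}
The cases $f'=f''$ and $g'=g''$ are included.
\end{definition}

\begin{example}\label{ex:biplane}
Let $B=\K$, let $V^-$ and $V^+$ be two copies of $\ZZ/11\ZZ$, and set
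\[
R=\{a_ib_j\mid i-j\in\{1,3,4,5,9\}\}.
\]
Call the sources \emph{points} and the sets $j+\{1,3,4,5,9\}$ \emph{blocks}. Every nonzero residue is a difference of two elements of $\{1,3,4,5,9\}$ in exactly two ways. Hence two distinct blocks share exactly two points, and two distinct points lie in exactly two blocks. This is the Paley biplane.

Two blocks cover at most four of the five points of a third block, which gives (A1). The two blocks through two distinct points have no further common point, and only two of the five blocks through a point contain a given second point. This gives (A2). Finally, blocks have five points and the union of two blocks misses at least three points, which gives (A3). So $R$ is admissible.
\end{example}

For $j\in V_u^+$ we denote by $R(j)$ the set of entrances $g$ of $u$ with $gb_j=0$. For $i,i'\in V_u^-$, possibly equal, we set
\[
V(i,i')=\{j\in V_u^+\mid a_ib_j=0\text{ and }a_{i'}b_j=0\}.
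\]

\begin{lemma}\label{lem:blocks}
Let $R$ be admissible and let $u\in Q_0$.
\begin{enumerate}[label=(\alph*)]
\item We have $|V_u^-|\geq 4$, and $|R(j)|\geq 4$ for all $j\in V_u^+$.
\item If $j,j',j''\in V_u^+$ and $R(j)\subseteq R(j')\cup R(j'')$, then $j\in\{j',j''\}$.
\item If $i,i'\in V_u^-$, then $V(i,i')\neq\varnothing$ and $\bigcap_{j\in V(i,i')}R(j)=\{a_i,a_{i'}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (A3), and (b) follows from (A1) for the exits $b_j,b_{j'},b_{j''}$. By (A2), for every entrance $g\notin\{a_i,a_{i'}\}$ of $u$ there is $j\in V(i,i')$ with $g\notin R(j)$. Such an entrance exists by (a), and (c) follows.
\end{proof}

\section{Sufficient conditions}\label{sec:sufficient}

In this section we assume that $\gldim B\leq 2$, we fix an admissible frame $R$, and we set $\La=\La(R)$. Then $\gldim\La\leq 2$ by Lemma \ref{lem:gldim}. Our goal is to find a class of modules to which Lemma \ref{lem:criterion} applies.

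\subsection{Transversal modules}

For a module $X$ and $j\in V_u^+$ we denote by $K_j(X)$ the kernel of $b_j\colon X_u\to X_j$.

\begin{definition}\label{def:transversal}
A $\La$-module $X$ is \emph{transversal} if the following hold for every $u\in Q_0$.
\begin{enumerate}[label=(T\arabic*)]
\item For any three distinct $i,i',i''\in V_u^-$, the map $X_i\oplus X_{i'}\oplus X_{i''}\to X_u$ given by $a_i,a_{i'},a_{i''}$ is injective.
\item For all $i,i'\in V_u^-$, possibly equal, we have
\[
\bigcap_{j\in V(i,i')}K_j(X)=X_ia_i+X_{i'}a_{i'}.
\]
\end{enumerate}
\end{definition}

Since $|V_u^-|\geq 4$, condition (T1) implies that each $a_i$ acts injectively on $X_i$, and that $X_ia_i\cap X_{i'}a_{i'}=0$ for distinct $i,i'\in V_u^-$.

\begin{lemma}\label{lem:projectives}
Every indecomposable projective $\La$-module $X$ is transversal.
\end{lemma}

\begin{proof}
If $X=P(j)$, then $X$ vanishes at all sources and at all vertices of $Q$, so there is nothing to check. If $X=P(w)$ with $w\in Q_0$, then $X_i=0$ for all $i$ and $K_j(X)=0$ for all $j$. Since $V(i,i')\neq\varnothing$, both conditions hold.

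Let $X=P(i_0)$ for a source $i_0$. Then $X_{i_0}=\K e_{i_0}$ and $X_i=0$ for $i\neq i_0$, so (T1) holds. The space $X_u$ has as a basis the entrances of $u$ which start at $i_0$, and $K_j(X)$ is spanned by those which lie in $R(j)$. By Lemma \ref{lem:blocks}(c), the intersection in (T2) is spanned by those elements of $\{a_i,a_{i'}\}$ which start at $i_0$. This is the space $X_ia_i+X_{i'}a_{i'}$.
\end{proof}

\subsection{Extensions with injective modules}

Fix $w\in Q_0$. We call a set $T$ of entrances of $w$ \emph{small} if $T\subseteq R(j_1)\cup R(j_2)$ for some $j_1,j_2\in V_w^+$. For such $T$ we set
\[
Z(T)=\{j\in V_w^+\mid R(j)\subseteq T\}.
\]
By Lemma \ref{lem:blocks}(b) we have $Z(T)\subseteq\{j_1,j_2\}$.

The elements of $T$ span a left submodule of $\La e_w$, in which $a_ip$ spans a copy of $\La e_i=\K e_i$. Let $N(T)\subseteq I(w)$ be the submodule of linear forms which vanish on $T$. Then we have an exact sequence
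\begin{equation}\label{eq:N}
0\longrightarrow N(T)\longrightarrow I(w)\longrightarrow\bigoplus_{a_ip\in T}I(i)\longrightarrow 0,
\end{equation}
in which the component indexed by $a_ip$ is dual to right multiplication by $a_ip$. We describe $N(T)$ using dual bases. The space $N(T)_u$ has basis $p^*$ for $p\in\cB(u,w)$. For $i\in V_u^-$, the space $N(T)_i$ has basis $(a_ip)^*$ for $p\in\cB(u,w)$ with $a_ip\notin T$, and
\[
(a_ip)^*a_i=p^*.
\]
At all new sinks $N(T)$ is zero.

We enlarge $N(T)$ to a module $\tN(T)$ by placing a copy of $\K$ at each $j\in Z(T)$ and letting $b_j$ act by $\varphi\mapsto\varphi(e_w)$. This respects the relations. Indeed, if $a_iq\in R(j)$ and $\varphi\in N(T)_i$, then $\varphi a_iqb_j=\varphi(a_iq)=0$, because $R(j)\subseteq T$. We obtain an exact sequence
\begin{equation}\label{eq:tN}
0\longrightarrow\bigoplus_{j\in Z(T)}P(j)\longrightarrow\tN(T)\longrightarrow N(T)\longrightarrow 0.
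\end{equation}

These modules include the injective modules at $w$ and at the sinks attached to $w$. First, $\tN(\varnothing)=I(w)$. Second, for $j\in V_w^+$ we have $Z(R(j))=\{j\}$ and $\La e_j=\K e_j\oplus\La b_j$, and the kernel of right multiplication by $b_j$ on $\La e_w$ is spanned by $R(j)$. Hence $\tN(R(j))\cong I(j)$, and the morphism dual to right multiplication by $b_j$ is the composition
\begin{equation}\label{eq:bj}
I(j)\cong\tN(R(j))\twoheadrightarrow N(R(j))\hookrightarrow I(w).
\end{equation}

\begin{proposition}\label{prop:vanishing}
Let $X$ be transversal and let $T$ be a small set of entrances of $w$. Then $\Hom_\La(\tN(T),X)=0$ and $\Ext^1_\La(\tN(T),X)=0$.
\end{proposition}

\begin{proof}
Write $\tN=\tN(T)$ and choose $j_1,j_2\in V_w^+$ with $T\subseteq R(j_1)\cup R(j_2)$. For $u\in Q_0$ and $p\in\cB(u,w)$ set
\[
U_p=\{i\in V_u^-\mid a_ip\notin T\}.
\]
This set contains every $i\in V_u^-$ with $a_ipb_{j_1}\neq 0$ and $a_ipb_{j_2}\neq 0$. Hence $|U_p|\geq 2$ by (A3). Moreover, by (A1), for every exit $f\notin\{pb_{j_1},pb_{j_2}\}$ of $u$ there is $i\in U_p$ with $a_if=0$.

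Let $h\colon\tN\to X$ be a morphism. Then $h(p^*)\in X_ia_i$ for all $i\in U_p$, and so $h(p^*)=0$ by (T1). Thus $h$ vanishes at the vertices of $Q$. It vanishes at the sources since each $a_i$ acts injectively on $X$, and at the sinks since $\tN_j=\tN_wb_j$ for $j\in Z(T)$. Hence $h=0$.

Now let $0\to X\to E\to\tN\to 0$ be an exact sequence. We construct a section $s\colon\tN\to E$ in three steps.

Step 1: the arrows $a_i$. Fix $u\in Q_0$ and $p\in\cB(u,w)$. For each $i\in U_p$ choose a preimage $y_i\in E_i$ of $(a_ip)^*$. Then $z_i=y_ia_i$ is a preimage of $p^*$. For distinct $i,i'\in U_p$ the element $z_i-z_{i'}$ lies in $X_u$ and is annihilated by $b_j$ for all $j\in V(i,i')$. By (T2) we can write
\[
z_i-z_{i'}=x_{i,i'}a_i-x_{i',i}a_{i'},\qquad x_{i,i'}\in X_i,\quad x_{i',i}\in X_{i'}.
\]
By (T1) this expression is unique, so the notation is consistent with interchanging $i$ and $i'$. If $i,i',i''\in U_p$ are distinct, then (T1) applied to the equation
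\[
(z_i-z_{i'})+(z_{i'}-z_{i''})+(z_{i''}-z_i)=0
\]
gives $x_{i,i'}=x_{i,i''}$. Hence $x_i=x_{i,i'}$ does not depend on $i'$. After replacing each $y_i$ by $y_i-x_i$, all the $z_i$ are equal to a single element $z$. We set $s(p^*)=z$ and $s((a_ip)^*)=y_i$.

Doing this for all $u$ and $p$ defines linear sections at the sources and at the vertices of $Q$, and these commute with the arrows $a_i$. Since $s(p^*)\in E_ia_i$ for every $i\in U_p$, the first paragraph of the proof shows that
\begin{equation}\label{eq:star}
s(p^*)f=0\quad\text{for every exit $f\notin\{pb_{j_1},pb_{j_2}\}$ of $u$.}
\end{equation}

Step 2: the action of $B$. Let $\varphi\in\tN_u$ and $c\in e_uBe_{u'}$, and consider the element
\[
\xi=s(\varphi)c-s(\varphi c)\in X_{u'}.
\]
Let $j\in V_{u'}^+\setminus\{j_1,j_2\}$. Then $cb_j$ is a linear combination of exits of $u$ ending at $j$, and $b_j$ is an exit of $u'$. Hence $\xi b_j=0$ by \eqref{eq:star}. Choose distinct $i,i'\in V_{u'}^-$ such that $V(i,i)$ and $V(i',i')$ contain neither $j_1$ nor $j_2$. If $u'\neq w$ any two distinct sources will do, and if $u'=w$ such sources exist by (A3). Then (T2) gives $\xi\in X_ia_i\cap X_{i'}a_{i'}=0$. Thus $s$ commutes with the action of $B$.

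Step 3: the arrows $b_j$. For $j\in Z(T)$ let $s$ send $1\in\tN_j$ to its preimage $s(e_w^*)b_j$. It remains to show that
\[
s(p^*)b_j=s(p^*b_j)\qquad\text{for all $p\in\cB(u,w)$ and $j\in V_u^+$.}
\]
If $p\neq e_w$ or $j\notin\{j_1,j_2\}$, then $p^*b_j=0$, and the left-hand side is zero by \eqref{eq:star}. If $p=e_w$ and $j\in Z(T)$, then the equation holds by definition.

Finally let $p=e_w$ and $j\in\{j_1,j_2\}\setminus Z(T)$. We have to show that $s(e_w^*)b_j=0$. Choose an entrance $a_iq\in R(j)\setminus T$. By Steps 1 and 2 we have
\[
0=s((a_iq)^*)a_iqb_j=s(q^*q)b_j.
\]
Since $(q^*q)(e_w)=q^*(q)=1$, the form $q^*q$ is the sum of $e_w^*$ and a linear combination of the other basis elements of $\tN_w$. By the first case of this step, their images under $s$ are annihilated by $b_j$. Hence $s(e_w^*)b_j=0$, and the sequence splits.
\end{proof}

\begin{corollary}\label{cor:vanishing}
If $X$ is transversal, then $\Hom_\La(D\La,X)=0$ and $\Ext^1_\La(D\La,X)=0$.
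\end{corollary}

\begin{proof}
Proposition \ref{prop:vanishing} covers the summands $I(w)=\tN(\varnothing)$ and $I(j)\cong\tN(R(j))$ of $D\La$. For $i\in V_u^-$, Lemma \ref{lem:gldim}(a) shows that the groups $\Ext^l_\La(I(i),X)$ are the cohomology groups of the complex
\[
X_i\longrightarrow X_u\longrightarrow\bigoplus_{a_ipb_j\in R}X_j.
\]
The first map is injective by (T1). The kernel of the second map is contained in $\bigcap_{j\in V(i,i)}K_j(X)$, which equals $X_ia_i$ by (T2).
\end{proof}

\subsection{The translation of a transversal module}

Let $X$ be transversal and set $Y=\tau_2^-(X)$. For a set $T$ of entrances of $w\in Q_0$ we consider the subspace
\[
Y[T]=\sum_{a_ip\in T}Y_ia_ip\subseteq Y_w.
\]
Clearly $Y[T\cup T']=Y[T]+Y[T']$. The next lemma reduces the transversality of $Y$ to a dimension count.

\begin{lemma}\label{lem:dimension}
Let $w\in Q_0$.
\begin{enumerate}[label=(\alph*)]
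\item If $T$ is a small set of entrances of $w$, then
\[
\dim Y[T]=\sum_{a_ip\in T}\dim Y_i-\sum_{j\in Z(T)}\dim X_j.
\]
\item If $j\in V_w^+$, then $K_j(Y)=Y[R(j)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be small. We apply $\Hom_\La(-,X)$ to \eqref{eq:N}. Since $\Ext^1_\La(I(w),X)=0$, we obtain an exact sequence
\begin{equation}\label{eq:long}
0\longrightarrow\Ext^1_\La(N(T),X)\longrightarrow\bigoplus_{a_ip\in T}Y_i\longrightarrow Y_w\longrightarrow\Ext^2_\La(N(T),X).
\end{equation}
The middle map is given by the action of the entrances in $T$, so its image is $Y[T]$. Next we apply $\Hom_\La(-,X)$ to \eqref{eq:tN}. Using Proposition \ref{prop:vanishing} and the projectivity of the modules $P(j)$, we obtain
\[
\Ext^1_\La(N(T),X)\cong\bigoplus_{j\in Z(T)}X_j,\qquad
\Ext^2_\La(N(T),X)\cong\Ext^2_\La(\tN(T),X).
\]
The first isomorphism proves (a). For $T=R(j)$, the second isomorphism and \eqref{eq:bj} identify the last map in \eqref{eq:long} with $b_j\colon Y_w\to Y_j$. This proves (b).
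\end{proof}

\begin{proposition}\label{prop:translation}
If $X$ is transversal, then so is $Y=\tau_2^-(X)$.
\end{proposition}

\begin{proof}
Fix $w\in Q_0$. To check (T1), let $i,i',i''\in V_w^-$ be distinct and put $T=\{a_i,a_{i'},a_{i''}\}$. The set $T$ is small since $V(i,i')$ and $V(i'',i'')$ are nonempty, and $Z(T)=\varnothing$ by Lemma \ref{lem:blocks}(a). Hence Lemma \ref{lem:dimension}(a) gives
\[
\dim Y[T]=\dim Y_i+\dim Y_{i'}+\dim Y_{i''},
\]
which is (T1).

To check (T2), let $i,i'\in V_w^-$ and let $j_1,\ldots,j_t$ be the distinct elements of $V(i,i')$. Put $T_l=R(j_1)\cap\cdots\cap R(j_l)$. We claim that
\begin{equation}\label{eq:induction}
K_{j_1}(Y)\cap\cdots\cap K_{j_l}(Y)=Y[T_l]\qquad\text{for }1\leq l\leq t.
\end{equation}
For $l=1$ this is Lemma \ref{lem:dimension}(b). Assume that it holds for some $l<t$, and put $T=T_l$ and $T'=R(j_{l+1})$. By Lemma \ref{lem:dimension}(b) it suffices to prove that $Y[T]\cap Y[T']=Y[T\cap T']$.

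The sets $T$, $T'$, $T\cap T'$ and $T\cup T'$ lie in $R(j_1)\cup R(j_{l+1})$, so they are small. Lemma \ref{lem:blocks}(b) gives $Z(T')=\{j_{l+1}\}$ and $Z(T\cap T')=\varnothing$. If $l=1$, then it gives $Z(T)=\{j_1\}$ and $Z(T\cup T')=\{j_1,j_2\}$. If $l\geq 2$, then $T\cup T'$ also lies in $R(j_2)\cup R(j_{l+1})$, and so $Z(T)=\varnothing$ and $Z(T\cup T')=\{j_{l+1}\}$. In both cases $Z(T\cup T')$ is the disjoint union of $Z(T)$ and $Z(T')$. Therefore Lemma \ref{lem:dimension}(a) yields
\[
\dim\bigl(Y[T]\cap Y[T']\bigr)=\dim Y[T]+\dim Y[T']-\dim Y[T\cup T']=\dim Y[T\cap T'].
\]
Since $Y[T\cap T']\subseteq Y[T]\cap Y[T']$, the two spaces are equal, and \eqref{eq:induction} follows.

By Lemma \ref{lem:blocks}(c) we have $T_t=\{a_i,a_{i'}\}$. Hence \eqref{eq:induction} for $l=t$ is (T2).
\end{proof}

\section{Main result and applications}\label{sec:main}

The results of the previous section combine to give the main theorem.

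\begin{theorem}\label{thrm:main}
Let $B$ be a bound quiver algebra with $\gldim B\leq 2$, and let $R$ be an admissible frame of $B$. Then $\La(R)$ is $2$-representation infinite.
\end{theorem}

\begin{proof}
We have $\gldim\La(R)\leq 2$ by Lemma \ref{lem:gldim}. By Lemma \ref{lem:projectives}, Corollary \ref{cor:vanishing} and Proposition \ref{prop:translation}, the class of transversal modules satisfies the assumptions of Lemma \ref{lem:criterion}.
\end{proof}

To apply the theorem we need a supply of admissible frames.

\begin{proposition}\label{prop:random}
Let $|V_u^-|=|V_u^+|=m$ for all $u\in Q_0$. Then the proportion of the sets $R$ which are admissible tends to $1$ as $m\to\infty$.
\end{proposition}

\begin{proof}
Put $d=\dim B$. Choose $R$ at random by including each path $a_ipb_j$ with $p\in\cB$ independently with probability $1/2$. There are $dm$ exits and $dm$ entrances in total, and at most $dm$ new sinks.

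Fix exits $f\notin\{f',f''\}$ of $u$. Each $i\in V_u^-$ has the property required in (A1) with probability at least $1/8$, and these events are independent for different $i$. Hence (A1) fails with probability at most $(dm)^3(7/8)^m$. The same bound holds for (A2).

For a fixed $j\in V_u^+$, the probability that at most three $i\in V_u^-$ satisfy $a_ib_j=0$ is at most $(m+1)^32^{-m}$. For fixed exits $f',f''$ of $u$, each $i\in V_u^-$ satisfies $a_if'\neq 0$ and $a_if''\neq 0$ with probability at least $1/4$. So the probability that at most one $i$ does so is at most $m(3/4)^{m-1}$. Altogether, $R$ fails to be admissible with probability at most
\[
2(dm)^3(7/8)^m+dm(m+1)^32^{-m}+d^2m^3(3/4)^{m-1},
\]
which tends to $0$.
\end{proof}

\subsection{Star algebras}

We first specialize to the case $B=\K$.

\begin{corollary}\label{cor:stars}
Let $\K$ be any field.
\begin{enumerate}[label=(\alph*)]
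\item The star algebra of Example \ref{ex:biplane} is a $2$-representation infinite quadratic monomial algebra with $23$ vertices.
\item Among all sets of quadratic monomial relations on the star with $m$ sources and $m$ sinks, the proportion which give a $2$-representation infinite algebra tends to $1$ as $m\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem \ref{thrm:main} with Example \ref{ex:biplane} for (a), and with Proposition \ref{prop:random} for (b).
\end{proof}

The Cartan matrix of a star algebra determines $R$ up to renumbering the sources and the sinks. Hence there are at least $(1-o(1))2^{m^2}/(m!)^2$ pairwise non-isomorphic $2$-representation infinite quadratic monomial algebras with $2m+1$ vertices.

\begin{example}
The algebra $\La$ of Example \ref{ex:biplane} has dimension $111$. Let $X$ be a transversal module which has dimension $x$ at each source, $y$ at the centre and $z$ at each sink. By Corollary \ref{cor:vanishing}, the dimension of $\tau_2^-(X)_v$ is the value of the Euler form on $(I(v),X)$. Computing it shows that the corresponding dimensions for $\tau_2^-(X)$ are
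\[
x'=x-y+5z,\qquad y'=y+11x'-11z,\qquad z'=z+y'-5x'.
\]
The $\tau_2^-$-orbit of the projective module at the centre therefore begins with
\[
(0,1,1),\qquad(4,34,15),\qquad(45,364,154).
\]
The characteristic polynomial of the recursion is $(t-1)(t^2-10t+1)$.
\end{example}

\subsection{Convex subalgebras}

Next we let $B$ be arbitrary.

\begin{theorem}\label{thrm:convex}
The following are equivalent for a bound quiver algebra $B$.
\begin{enumerate}[label=(\alph*)]
\item $\gldim B\leq 2$.
\item $B$ is a convex subalgebra of a $2$-representation infinite bound quiver algebra $\La$.
\end{enumerate}
If these hold and $B$ is monomial, then $\La$ can be chosen to be monomial.
\end{theorem}

\begin{proof}
Lemma \ref{lem:convex} shows that (b) implies (a). If (a) holds, then $B$ has an admissible frame $R$ by Proposition \ref{prop:random}, and $\La(R)$ is $2$-representation infinite by Theorem \ref{thrm:main}. It contains $B$ as a convex subalgebra, and it is monomial if $B$ is.
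\end{proof}

\begin{example}
\begin{enumerate}[label=(\alph*)]
\item Let $Q$ be any connected acyclic quiver and let $B=\K Q$. Then $Q$ is a convex subquiver of the quiver of a $2$-representation infinite monomial algebra $\La(R)$. By (A1), each path of length $l$ in $Q$ extends to a minimal relation of length $l+2$ in $R$. Thus minimal relations of every length occur.
\item Let $Q$ be an oriented cycle with arrows $\alpha_1,\ldots,\alpha_l$, where $l\geq 2$, and let $B=\K Q/(\alpha_l\alpha_1)$. Then $\gldim B=2$. Hence for every $l\geq 2$ there is a $2$-representation infinite monomial algebra whose quiver contains an oriented cycle of length $l$.
\end{enumerate}
\end{example}

\subsection{Preprojective algebras}

In this subsection $\K$ is algebraically closed. The \emph{$3$-preprojective algebra} of an algebra $A$ with $\gldim A\leq 2$ is the tensor algebra $\Pi(A)=T_A\Ext^2_A(DA,A)$. If $A$ is $2$-representation infinite, then $\Pi(A)$ is a bimodule $3$-Calabi--Yau algebra; see \cite[Theorem 4.8]{KEL} and \cite[Theorem 4.36]{HIO}.

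\begin{theorem}\label{thrm:CY}
Let $B$ be a bound quiver algebra with $\gldim B\leq 2$. Then there are a bimodule $3$-Calabi--Yau algebra $\Pi$ and an idempotent $\varepsilon\in\Pi$ such that $\Pi/\Pi\varepsilon\Pi\cong\Pi(B)$.
\end{theorem}

\begin{proof}
Let $\La=\La(R)$ for an admissible frame $R$ of $B$, and let $\varepsilon$ be the sum of the idempotents at the new vertices. Then $\Pi=\Pi(\La)$ is bimodule $3$-Calabi--Yau by Theorem \ref{thrm:main}. Put $E=\Ext^2_\La(D\La,\La)$. Since $\La/\La\varepsilon\La\cong B$, we have
\[
\Pi/\Pi\varepsilon\Pi\cong T_B(B\otimes_\La E\otimes_\La B).
\]
As $\gldim\La\leq 2$, the functor $(N,M)\mapsto\Ext^2_\La(DM,N)$ is right exact in both the right module $N$ and the left module $M$. It is therefore isomorphic to $N\otimes_\La E\otimes_\La M$. Together with Lemma \ref{lem:convex}, this gives isomorphisms of bimodules
\[
B\otimes_\La E\otimes_\La B\cong\Ext^2_\La(DB,B)\cong\Ext^2_B(DB,B),
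\]
and the result follows.
\end{proof}

\end{document}
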